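\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Type I ancient solutions of the Yamabe flow]{Type I ancient compact solutions of the Yamabe flow: all speeds and any number of tips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that any two rotationally symmetric shrinking Yamabe solitons on $\R^n$ with cylindrical ends, whatever their speeds, can be joined into a type I ancient solution of the Yamabe flow on $S^n$. Each pair gives an infinite dimensional family. We also show that every complete conformal metric of constant positive scalar curvature on a finitely punctured sphere is the backward limit of rescaled type I ancient solutions. This yields type I solutions without rotational symmetry in every dimension $n\ge3$.
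\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $n\ge3$ and $p=\frac{n+2}{n-2}$. For a metric $g$ with scalar curvature $R_g$ we write $S_g=\frac{n-2}{4(n-1)}R_g$, so that under a conformal change
\be\label{eq-conf}
S_{\phi^{p-1}g}=\phi^{-p}\,(-\Delta_g\phi+S_g\,\phi).
\ee
Hamilton's {\em Yamabe flow}
\be\label{eq-YF}
\partial_t\tilde g=-R_{\tilde g}\,\tilde g
\ee
is therefore a fast diffusion equation for the conformal factor. Its forward behavior on compact manifolds is well understood \cite{Ch,Y,B1,B2}. This paper concerns solutions in the round conformal class of $S^n$ that extend infinitely far into the past.

\begin{defn}
A solution of \eqref{eq-YF} on $S^n\times(-\infty,T)$ is {\em ancient}. It is of {\em type I} if $|t|\max|\mathrm{Rm}(\cdot,t)|$ stays bounded as $t\to-\infty$, and of {\em type II} otherwise.
\end{defn}

Put $\sigma_0=\frac{p-1}p$, $t=-e^{-\sigma_0\tau}$ and $\tilde g(t)=\frac{4(n-1)}{n-2}|t|\,g(\tau)$. Then \eqref{eq-YF} becomes the rescaled flow
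\be\label{eq-RYF}
\partial_\tau g=\sigma_0\,(1-S_g)\,g,
\ee
and type I means that the curvature of $g(\tau)$ is bounded as $\tau\to-\infty$.

The classical type I examples are the {\em contracting spheres} and the {\em King solutions} \cite{K}. For the Ricci flow on $S^2$ their analogues are the only ancient solutions \cite{DHS}. In higher dimensions there are more. Daskalopoulos, del Pino and Sesum \cite{DDS} found rotationally symmetric {\em towers of bubbles}, and Chen, Kim and Musso \cite{CKM} recently found solutions without rotational symmetry. All of these are of type II.

Further type I solutions are best described on the cylinder $\R\times S^{n-1}$, which we identify with $S^n$ minus its poles. The metric $g_{cyl}=dx^2+\frac{(n-2)^2}4g_{S^{n-1}}$ has $S\equiv1$, and $g=\vp(x,\tau)^{p-1}g_{cyl}$ solves \eqref{eq-RYF} if and only if
\be\label{eq-vp}
(\vp^p)_\tau=\vp_{xx}+\vp^p-\vp .
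\ee
We call $u=\vp^{-(p-1)}$ the {\em pressure}. For each $\la>0$, equation \eqref{eq-vp} has a traveling wave $\psi_\la(x-\la\tau)$, where
\be\label{eq-ode}
\psi''+\la(\psi^p)'+\psi^p-\psi=0 .
\ee
It represents a shrinking soliton on $\R^n$ with a smooth tip at $-\infty$ and a cylindrical end at $+\infty$; see \cite{V,DKS} and Lemma \ref{lem-wave}. The rate at which $\psi_\la$ tends to $1$ is governed by the equation
\be\label{eq-gamma}
\gamma^2-p\la\gamma+p-1=0 .
\ee
Let $a_\la>0$ be the smallest real part of its roots. For $\la<\la_*:=2\sqrt{p-1}/p$ the roots are not real, and $\psi_\la$ oscillates around $1$.

Daskalopoulos, del Pino, King and Sesum \cite{DDKS1,DDKS2} joined two such waves when both speeds satisfy $\la,\la'>1$. The main theorem of \cite{DDKS2} gives a five parameter family of type I solutions. As $\tau\to-\infty$ they consist of the waves $\psi_\la(x-\la\tau+h)$ and $\psi_{\la'}(-x-\la'\tau+h')$, separated by a cylinder of pressure $(1-ke^{\sigma_0\tau})^{-1}$, $k\ge0$. Hsu \cite{Hs} proved monotonicity and uniqueness properties in the same range of speeds.

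Our first result removes the restriction on the speeds and replaces the number $k$ by a signed measure.

\begin{thm}\label{thm-A}
Let $n\ge3$, $\la,\la'>0$, $h,h'\in\R$ and $0<s<\min(\la a_\la,\la'a_{\la'})$. There exist $\gamma_0>0$ and $\sigma_1>\sigma_0+\gamma_0^2/p$ such that to every finite signed Borel measure $\nu$ on $[-\gamma_0,\gamma_0]$ there corresponds an ancient solution $\vp_\nu$ of \eqref{eq-vp} with the following properties.
\begin{enumerate}
\item[(i)] The metric $\vp_\nu^{p-1}g_{cyl}$ extends to a smooth type I ancient solution of \eqref{eq-RYF} on $S^n$.
\item[(ii)] As $\tau\to-\infty$, uniformly in $x\in\R$,
\begin{align*}
\vp_0&=\psi_\la(x-\la\tau+h)\,\psi_{\la'}(-x-\la'\tau+h')\,\big(1+O(e^{s\tau})\big),\\
\vp_\nu&=\vp_0\,\big(1+O(e^{\sigma_0\tau/2})\big).
\end{align*}
\item[(iii)] As $\tau\to-\infty$, uniformly for bounded $x$, the pressures satisfy
\[
\log\frac{u_\nu}{u_0}=z_\nu+O(e^{\sigma_1\tau}),\qquad z_\nu(x,\tau):=\int e^{\gamma x+\frac{\gamma^2+p-1}p\tau}\,d\nu(\gamma).
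\]
\item[(iv)] Different measures give different solutions.
\end{enumerate}
\end{thm}

\begin{remark}[The range of speeds]
The range $\la,\la'>0$ is optimal: for $\la\le0$ no traveling wave with a smooth tip has a cylindrical end (Lemma \ref{lem-wave}). If $\la,\la'\ge\la_*$, and in particular if $\la,\la'\ge1$, we may take $s>\sigma_0$, because $\la a_\la=(a_\la^2+p-1)/p$. For $\nu=k\delta_0$ we then get $u_\nu=1+ke^{\sigma_0\tau}+o(e^{\sigma_0\tau})$ on bounded sets. This is the configuration of \cite{DDKS2}, now with $k$ of either sign. The family remains infinite dimensional modulo the symmetries of the flow (Proposition \ref{prop-moduli}).
\end{remark}

The solutions above converge to the cylinder on compact sets and have two tips. Our second result allows any number of tips. Let $\Lambda=\{q_1,\dots,q_N\}\subset S^n$, $N\ge2$, and let $g_\infty$ be a complete metric on $\Omega=S^n\setminus\Lambda$ that is conformal to the round one and has $S\equiv1$. Such metrics exist for every such $\Lambda$, by Schoen \cite{S} and Mazzeo and Pacard \cite[Theorem 1]{MP}. For small $\mu>0$ we fix in Lemma \ref{lem-V} a positive solution $V_{j,\mu}$ of $\Delta_{g_\infty}V=\mu V$ that tends to infinity at $q_j$ and is bounded away from $q_j$. Given $\mu_j>0$, $c_j>0$ and $k\ge0$, set
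\be\label{eq-v}
v=k\,e^{\sigma_0\tau}+\sum_{j=1}^Nc_j\,e^{\omega_j\tau}\,V_{j,\mu_j},\qquad \omega_j=\frac{p-1+\mu_j}p .
\ee

\begin{thm}\label{thm-B}
For every such $g_\infty$ there is $\mu_0>0$ with the following property. For all $\mu_j\in(0,\mu_0]$, $c_j>0$ and $k\ge0$ there is a smooth type I ancient solution $g(\tau)$ of \eqref{eq-RYF} on $S^n$ such that, for $\tau\ll0$,
\be\label{eq-asymB}
g=\vp^{p-1}g_\infty,\qquad 0<\vp\le1,\qquad|1-\vp-v|\le Cv^{3/2}\quad\text{on }\Omega .
\ee
In particular $g(\tau)\to g_\infty$ smoothly on compact subsets of $\Omega$. Different values of the $2N+1$ parameters give different solutions. Any diffeomorphism preserving all the metrics $g(\tau)$ is a M\"obius transformation preserving $\Lambda$. Hence the solution is not rotationally symmetric if $N\ge3$, and it has no symmetry at all if $\Lambda$ has none.
\end{thm}

On the cylinder $V_{j,\mu}$ is a multiple of $e^{\pm\sqrt\mu\,x}$, so small $\mu_j$ corresponds to fast tips. We do not know the optimal range of the $\mu_j$ for general $g_\infty$. Neither theorem is a classification, and we make no claim of uniqueness.

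\begin{remark}[Methods and related work]
The constructions in \cite{DDKS1,DDKS2,Hs} bound the solution above by the smaller of the two waves. By (ii) this bound is false as soon as one wave oscillates. Moreover, for slow waves the gluing error decays more slowly than the unstable mode $e^{\sigma_0\tau}$, so it cannot be integrated from $\tau=-\infty$. Instead we improve the approximation by a fixed exponential factor at a time, using the spectral theorem separately on the neck and on each soliton. Correcting an approximation of very high order is an idea familiar from Grenier \cite{Gr} and Duyckaerts and Merle \cite{DM}. Spectral splittings produce ancient flows near a steady state in \cite{CM} and, on noncompact manifolds, in \cite{AK}.

Entire solutions of the KPP equation indexed by positive measures are due to Hamel and Nadirashvili \cite{HN}, whose classification conjecture is proved in \cite{GWZ}. Building barriers from positive solutions of the linearized equation, as we do for Theorem \ref{thm-B}, is also a KPP technique; see Zlato\v s \cite{Z}. Our lower bound comes from a linear differential inequality for a potential of the solution. It is a pointwise counterpart of the $L^1$ estimate in \cite{DDKS1}, in the spirit of Pierre's potential method \cite{P}.
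\end{remark}

The {\em outline} of the paper is as follows. In Section \ref{sec-waves} we define the approximating solution, in Section \ref{sec-lin} we study the linearized equation, and in Section \ref{sec-exA} we construct $\vp_\nu$. Sections \ref{sec-super} and \ref{sec-exB} construct the solutions of Theorem \ref{thm-B} and are independent of the preceding three. The type I bounds and the statements on symmetries are proved in Section \ref{sec-geom}.

We use one standard fact repeatedly. If a solution of a fast diffusion equation with uniformly smooth coefficients lies between two positive constants on a parabolic cylinder, then the Krylov--Safonov and Schauder estimates bound all its derivatives on a smaller cylinder. We refer to this as {\em parabolic regularity}.

\section{The traveling waves and the approximating solution}\label{sec-waves}

The following lemma is known \cite{V,DKS}. We include the short proof because we need all $\la>0$.

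\begin{lemma}\label{lem-wave}
For $\la>0$, equation \eqref{eq-ode} has a positive solution $\psi_\la$ on $\R$ such that $g_\la:=\psi_\la(y)^{p-1}g_{cyl}$ extends smoothly across $y=-\infty$ to a metric on $\R^n$, and
\be\label{eq-tail}
|\partial_y^j(\psi_\la-1)|\le C_{j,a}\,e^{-ay}\qquad\text{for }y\ge0,\ j\ge0,\ a<a_\la .
\ee
For $\la\le0$, no solution that extends smoothly in this way tends to $1$ at $+\infty$.
\end{lemma}

\begin{proof}
Put $r=e^{(p-1)y/2}$ and $\psi=e^yw(r)$. Then $\psi^{p-1}g_{cyl}$ is a constant multiple of $w^{p-1}g_{\R^n}$, and \eqref{eq-ode} becomes
\[
\tfrac{(p-1)^2}4\,\Delta_{\R^n}w+\tfrac{\la(p-1)}2\,r\,(w^p)_r+(p\la+1)\,w^p=0 .
\]
Near $r=0$ this equation has a smooth radial solution with any given $w(0)>0$. The energy $I=\frac12\psi'^2-\frac12\psi^2+\frac1{p+1}\psi^{p+1}$ vanishes at $y=-\infty$ and satisfies $I'=-p\la\psi^{p-1}\psi'^2$.

If $\la\le0$, then $I\ge0$, whereas $I<0$ near the equilibrium $(\psi,\psi')=(1,0)$. If $\la>0$, then $I$ is negative and decreasing. The forward orbit thus stays in a compact subset of $\{\psi>0\}$, and by LaSalle's principle it converges to $(1,0)$. The eigenvalues there are $-\gamma$, with $\gamma$ a root of \eqref{eq-gamma}. This gives \eqref{eq-tail}.
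\end{proof}

We translate $\psi_\la$ so that it first reaches $1/2$ at $y=0$. By \eqref{eq-tail}, $(\R^n,g_\la)$ has bounded geometry. The vector field $\partial_y=\frac{p-1}2r\partial_r$ is smooth, and it is bounded together with all its covariant derivatives.

Fix $\la,\la',h,h',s$ as in Theorem \ref{thm-A}. Until the end of Section \ref{sec-exA} all functions are rotationally symmetric and are defined for $\tau\le\tau_0$, where $\tau_0<0$ will be decreased finitely many times without comment. Let $\theta:\R\to[0,1]$ be smooth, with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. Set
\[
y=x-\la\tau+h,\qquad y'=-x-\la'\tau+h',
\]
and define the {\em approximating solution}
\[
\bar\vp=(1-\theta(x))\,\psi_\la(y)+\theta(x)\,\psi_{\la'}(y'),\qquad\bar g=\bar\vp^{\,p-1}g_{cyl}.
\]
The metrics $\bar g(\tau)$ are smooth on $S^n$ and have uniformly bounded geometry. They solve \eqref{eq-RYF} outside $\{0\le x\le1\}$. Bars will denote quantities computed with $\bar g$.

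\begin{defn}
For $\sigma\in\R$, let $\cO(\sigma)$ be the space of smooth functions $f$ on $S^n\times(-\infty,\tau_0]$ such that $|\bar\nabla^i\partial_\tau^jf|_{\bar g}\le C_{ij}\,e^{\sigma\tau}$ for all $i,j\ge0$.
\end{defn}

Here $\partial_\tau$ is taken at fixed $x$. Taking it at fixed $y$ or $y'$ adds a multiple of $\partial_x$ and gives the same space. On $\{y,y'\ge0\}$ the condition just says that $|\partial_x^i\partial_\tau^jf|\le C_{ij}e^{\sigma\tau}$.

By \eqref{eq-conf}, the function $\vp=e^f\bar\vp$ solves \eqref{eq-vp} if and only if
\be\label{eq-N}
\cN(f):=\bar E+pf_\tau+e^{-(p-1)f}\big(\bar S-\bar\Delta f-|\bar\nabla f|^2\big)-\bar S=0,
\ee
where $\bar E=p\,\partial_\tau\log\bar\vp-1+\bar S$. The error $\bar E$ is supported in $0\le x\le1$, where $y=\la|\tau|+O(1)$ and $y'=\la'|\tau|+O(1)$. Hence \eqref{eq-tail} gives
\be\label{eq-E}
\bar E\in\cO(\sigma)\qquad\text{for every }\sigma<\min(\la a_\la,\la'a_{\la'}).
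\ee
The linearization of $\cN$ at $0$ is
\[
\cL=p\,\partial_\tau-\bar\Delta-(p-1)\bar S .
\]
The remaining terms of \eqref{eq-N} are at least quadratic. So if $f\in\cO(m)$ and $w\in\cO(\sigma)$ with $\sigma\ge m>0$, then
\be\label{eq-quad}
\cN(f+w)-\cN(f)-\cL w\in\cO(\sigma+m).
\ee

\section{The linearized equation}\label{sec-lin}

We will solve $\cL w=F$ approximately, with an error that decays faster than $F$ by a definite exponential factor. The first step is an autonomous statement, for which no spectral gap is needed.

\begin{lemma}\label{lem-spec}
Let $M$ be $\R$ or $(\R^n,g_\la)$, and let $W$ be a function on $M$ that is bounded together with all its derivatives. Suppose that $\|\partial_\tau^jF(\cdot,\tau)\|_{H^l(M)}\le C_{jl}e^{\sigma\tau}$ for all $j,l\ge0$ and $\tau\le\tau_0$. Then for each $\sigma'<\sigma$ the equation
\[
pz_\tau=\Delta z+Wz+F
\]
has a solution with $|\nabla^i\partial_\tau^jz|\le C_{ij}e^{\sigma'\tau}$ for all $i,j\ge0$. If $M=\R^n$ and $W,F$ are radial, so is $z$.
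\end{lemma}

\begin{proof}
The operator $A=(\Delta+W)/p$ is self-adjoint on $L^2(M)$ and bounded above. Let $\Pi$ be its spectral projection for $(-\infty,\sigma']$, and define
\[
pz(\tau)=\int_{-\infty}^\tau e^{(\tau-t)A}\,\Pi F(t)\,dt-\int_\tau^{\tau_0}e^{(\tau-t)A}(1-\Pi)F(t)\,dt .
\]
In both integrals the operator applied to $F(t)$ has norm at most $e^{\sigma'(\tau-t)}$. Therefore $\|z(\tau)\|_{L^2}\le Ce^{\sigma'\tau}$, and the same bound holds for every $A^lz$. Since $M$ has bounded geometry, the graph norm of $A^l$ is equivalent to the $H^{2l}$ norm, and the Sobolev embedding gives the pointwise bounds on $\nabla^iz$. Time derivatives are then estimated from the equation. Finally, $A$ commutes with rotations.
\end{proof}

Set
\[
a=\tfrac12\min(a_\la,a_{\la'}),\qquad b=\frac{p\la}2,\qquad b'=\frac{p\la'}2,\qquad c=\frac a{8\max(b,b')}.
\]
Since $a_\la\le b$, we have $c\le1/16$. Let $\cO_*(\sigma)$ consist of those $F\in\cO(\sigma)$ which also satisfy
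\[
|\partial_x^i\partial_\tau^jF|\le C_{ij}\,e^{\sigma\tau}e^{-a\min(y,y')}\qquad\text{on }\{y,y'\ge1\}.
\]
Errors of this kind are concentrated at the tips and can be removed there.

\begin{lemma}\label{lem-tip}
There is $\eta_0=\eta_0(n,\la,\la')>0$ such that for all $\sigma\in\R$, $\eta\in(0,\eta_0]$ and $F\in\cO_*(\sigma)$ there is $w$ with
\[
w\in\cO(\sigma-\eta/2),\qquad\cL w-F\in\cO(\sigma+2c\eta).
\]
Moreover $w=O(e^{(\sigma+2c\eta)\tau})$ uniformly for bounded $x$.
\end{lemma}

\begin{proof}
Let $\beta=\eta/(4\max(b,b'))$, so that $a\beta=2c\eta$. Choose $\eta_0$ so small that $\beta\le\frac12\min(\la,\la')$ and $\eta\le\min(b\la,b'\la')$. Put
\[
F_-=\theta(\beta|\tau|-y)\,F,\qquad F_+=\theta(\beta|\tau|-y')\,F .
\]
For $\tau\ll0$ these are supported in $\{x\le-1\}$ and $\{x\ge2\}$, respectively. The remainder $F-F_--F_+$ is supported where $\min(y,y')\ge\beta|\tau|-1$, so it belongs to $\cO(\sigma+2c\eta)$.

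On $\{x\le0\}$, in the variables $(y,\tau)$, the operator $\cL$ coincides with
\[
\cL_\la=p\,\partial_\tau-\Delta_{g_\la}-p\la\,\partial_y-(p-1)S_{g_\la},
\]
which is defined on all of $\R^n$. The drift is a gradient: $p\la\,\partial_y=2\nabla P$, where
\[
P(y)=b\int_{-\infty}^y\psi_\la^{p-1}=b\max(y,0)+O(1).
\]
Consequently
\[
e^P\cL_\la e^{-P}=p\,\partial_\tau-\Delta_{g_\la}-W,\qquad W=(p-1)S_{g_\la}-\Delta_{g_\la}P-|\nabla P|^2 .
\]
The function $W$ and all derivatives of $W$ and of $P$ are bounded.

The support $\{y\le\beta|\tau|\}$ of $F_-$ has volume $O(|\tau|)$, and on it $e^P\le Ce^{\eta|\tau|/4}$. Thus all Sobolev norms of $e^PF_-$ and of its time derivatives are $O(e^{(\sigma-\eta/3)\tau})$. Lemma \ref{lem-spec} gives a solution $w_-=e^{-P}z$ of $\cL_\la w_-=F_-$ with
\be\label{eq-wminus}
|\nabla^i\partial_\tau^jw_-|\le C_{ij}\,e^{(\sigma-\eta/2)\tau}\,e^{-b\max(y,0)} .
\ee
For bounded $x$ we have $y=\la|\tau|+O(1)$. The right side of \eqref{eq-wminus} is then $O(e^{(\sigma-\eta/2+b\la)\tau})$, hence $O(e^{(\sigma+2c\eta)\tau})$. The function $\cL(\theta(-x)w_-)-F_-$ is a commutator supported in $-1\le x\le0$, so it lies in $\cO(\sigma+2c\eta)$.

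Construct $w_+$ in the same way at the other tip, and take $w=\theta(-x)\,w_-+\theta(x-1)\,w_+$.
\end{proof}

On the neck we compare $\cL$ with the operator of the cylinder,
\[
\cL_0=p\,\partial_\tau-\partial_x^2-(p-1).
\]
Let $\chi=\theta(y)\theta(y')$. On $\{y,y'\ge1\}$ the coefficients of $\cL-\cL_0$ and their derivatives are $O(e^{-a\min(y,y')})$, by \eqref{eq-tail}. So if $z(x,\tau)$ and all its derivatives are $O(e^{\sigma\tau})$ on the support of $\chi$, then
\be\label{eq-neck}
\chi z\in\cO(\sigma),\qquad\cL(\chi z)-\chi\,\cL_0z\in\cO_*(\sigma).
\ee

\begin{prop}\label{prop-lin}
For all $\sigma\in\R$, $\eta\in(0,\eta_0]$ and $F\in\cO(\sigma)$ there is $w\in\cO(\sigma-\eta)$ with $\cL w-F\in\cO(\sigma+c\eta)$.
\end{prop}

\begin{proof}
The function $\chi F$ is supported in an $x$-interval of length $O(|\tau|)$. By Lemma \ref{lem-spec} on $\R$, the equation $\cL_0z=\chi F$ has a solution all of whose derivatives are $O(e^{(\sigma-c\eta)\tau})$. By \eqref{eq-neck},
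\[
F_1:=F-\cL(\chi z)=(1-\chi^2)F-\big(\cL(\chi z)-\chi\cL_0z\big)\in\cO_*(\sigma-c\eta).
\]
Lemma \ref{lem-tip} gives $w_1\in\cO(\sigma-c\eta-\eta/2)$ with $\cL w_1-F_1\in\cO(\sigma+c\eta)$. Take $w=\chi z+w_1$.
\end{proof}

\section{The existence of ancient solutions for all speeds}\label{sec-exA}

We now show that any exponentially small error can be removed, however slowly it decays.

\begin{prop}\label{prop-corr}
Let $f\in\cO(m)$ and $\cN(f)\in\cO(\sigma)$, with $m,\sigma>0$. For every $\sigma'<\sigma$ there is $\tilde f$ with $\cN(\tilde f)=0$ and $\tilde f-f\in\cO(\sigma')$.
\end{prop}

\begin{proof}
We may assume $m\le\sigma/2$. Fix $0<\eta\le\min(\eta_0,m/2,\sigma-\sigma')$ and put $s_j=\sigma+jc\eta$.

\smallskip
{\em Step 1: improving the approximation.} Starting from $f^{(0)}=f$, we construct $f^{(j)}\in\cO(m)$ with $\cN(f^{(j)})\in\cO(s_j)$ and $f^{(j)}-f\in\cO(\sigma')$. Given $f^{(j)}$, Proposition \ref{prop-lin} provides $w\in\cO(s_j-\eta)$ with
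\[
\cL w+\cN(f^{(j)})\in\cO(s_{j+1}).
\]
Set $f^{(j+1)}=f^{(j)}+w$. We have $s_j-\eta\ge\max(m,\sigma')$ and $s_j-\eta+m\ge s_{j+1}$. So \eqref{eq-quad} shows that $f^{(j+1)}$ has the required properties.

Let $K=1+\sup|\bar S|$, and stop at an index $J$ with $\hat s:=s_J>2K$. Write $\hat f=f^{(J)}$, $\hat g=e^{(p-1)\hat f}\bar g$ and $\hat E=\cN(\hat f)\in\cO(\hat s)$. After decreasing $\tau_0$, the function $\hat S=S_{\hat g}$ satisfies $|\hat S|\le K$.

\smallskip
{\em Step 2: solving from $-\infty$.} The equation $\cN(\hat f+w)=0$ reads
\be\label{eq-w}
pw_\tau=e^{-(p-1)w}\big(\hat\Delta w+|\hat\nabla w|^2\big)+\hat S\,\big(1-e^{-(p-1)w}\big)-\hat E .
\ee
Let $w_i$ be its solution on $S^n$ with $w_i(\cdot,-i)=0$, and let $\rho(\tau)=\max|w_i(\cdot,\tau)|$. As long as $(p-1)\rho\le\log2$, the maximum principle gives
\[
p\rho'\le2(p-1)K\rho+Ce^{\hat s\tau}.
\]
Since $\hat s>2K$, it follows that $\rho\le C'e^{\hat s\tau}$ with $C'$ independent of $i$. Decrease $\tau_0$ so that $(p-1)C'e^{\hat s\tau_0}<\log2$. By parabolic regularity for $e^{w_i}$, the solution exists and obeys this bound on all of $[-i,\tau_0]$, and its derivatives are bounded uniformly in $i$ for $\tau\ge-i+1$.

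A subsequence converges to a rotationally symmetric solution $w$ of \eqref{eq-w} on $(-\infty,\tau_0]$, with $|w|\le C'e^{\hat s\tau}$ and bounded derivatives. We may view \eqref{eq-w} as a linear equation for $w$ with uniformly smooth coefficients and source $-\hat E$. The Schauder estimates then give $w\in\cO(\hat s)$. Take $\tilde f=\hat f+w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}, parts (ii)--(iv)]
By \eqref{eq-E} and Proposition \ref{prop-corr} with $f=0$, there is $f_0\in\cO(s)$ with $\cN(f_0)=0$. Put $\vp_0=e^{f_0}\bar\vp$. By \eqref{eq-tail}, the quotient of $\bar\vp$ and $\psi_\la(y)\psi_{\la'}(y')$ is $1+O(e^{s\tau})$ uniformly in $x$. This is the first half of (ii).

Let $m=\min(s,\sigma_0/2)$ and $\eta=\min(\eta_0,m/2)$. Choose $\gamma_0>0$ with
\[
\gamma_0\max(\la,\la')+\gamma_0^2/p\le c\eta/2,
\]
and set $\sigma=\sigma_0-\gamma_0\max(\la,\la')$ and $\sigma_1=\sigma+c\eta$. Then
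\be\label{eq-sigma1}
\sigma_0+\gamma_0^2/p<\sigma_1\le\sigma_0+m,\qquad\sigma-\eta/2\ge\sigma_0/2\ge m .
\ee

Let $\nu\ne0$. The function $z=-z_\nu/(p-1)$ solves $\cL_0z=0$. On the support of $\chi$ we have $|x|\le\max(\la,\la')|\tau|+C$, so $z$ and its derivatives are $O(e^{\sigma\tau})$ there. By \eqref{eq-neck}, $\cL(\chi z)\in\cO_*(\sigma)$. Apply Lemma \ref{lem-tip} to $F=-\cL(\chi z)$ and add $\chi z$ to the result. We obtain $w$ with
\[
w\in\cO(\sigma-\eta/2),\qquad\cL w\in\cO(\sigma+2c\eta),
\]
and $w=z+O(e^{(\sigma+2c\eta)\tau})$ for bounded $x$.

Since $m-\eta/2\ge2c\eta$, \eqref{eq-quad} gives $\cN(f_0+w)\in\cO(\sigma+2c\eta)$. By Proposition \ref{prop-corr} there is $f_\nu$ with
\[
\cN(f_\nu)=0,\qquad f_\nu-f_0-w\in\cO(\sigma_1).
\]
Put $\vp_\nu=e^{f_\nu}\bar\vp$. Then $f_\nu-f_0\in\cO(\sigma_0/2)$, which completes (ii). Also $\log(u_\nu/u_0)=-(p-1)(f_\nu-f_0)$, which gives (iii).

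By (iii) and linearity, (iv) follows from the implication
\be\label{eq-inj}
z_\nu(x,\tau)=O(e^{\sigma_1\tau})\ \text{ for each }x\quad\Longrightarrow\quad\nu=0 .
\ee
To prove it, fix $x$ and consider
\[
G(\zeta)=\int\frac{e^{\gamma x}\,d\nu(\gamma)}{\sigma_0+\gamma^2/p-\zeta}.
\]
This function is holomorphic off the segment $[\sigma_0,\sigma_0+\gamma_0^2/p]$ and tends to $0$ at infinity. For $\operatorname{Re}\zeta<\sigma_0$ it equals $\int_{-\infty}^0e^{-\zeta\tau}z_\nu(x,\tau)\,d\tau$. By hypothesis the last integral is holomorphic in $\operatorname{Re}\zeta<\sigma_1$, a half-plane containing the segment. Hence $G$ extends to an entire function, and so $G\equiv0$. The coefficient of $1/\zeta$ at infinity gives $\int e^{\gamma x}d\nu=0$. As $x$ is arbitrary and $\nu$ has compact support, $\nu=0$.
\end{proof}

\section{The supersolution $\vp^+$}\label{sec-super}

We turn to Theorem \ref{thm-B}. In this section and the next, $\Delta$ and $\nabla$ refer to $g_\infty$, and $f_1\asymp f_2$ means that $f_1/f_2$ lies between two positive constants. For $g=\vp^{p-1}g_\infty$, equation \eqref{eq-RYF} becomes
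\[
\cQ[\vp]:=(\vp^p)_\tau-\Delta\vp+\vp-\vp^p=0 .
\]
Around each $q_j$ choose stereographic coordinates $X$ centered at $q_j$, in such a way that the $N$ balls $\{|X|\le3\}$ are disjoint. Let $D_j=\{|X|<1\}$. In these coordinates write $g_\infty=U_\infty^{p-1}|dX|^2$ and $U=\vp\,U_\infty$. The flow is then
\be\label{eq-U}
(U^p)_\tau=\Delta_XU+U^p .
\ee

By the theorem of Caffarelli, Gidas and Spruck \cite{CGS}, a positive solution of $-\Delta_XU=U^p$ in a punctured ball either extends smoothly or is comparable to $|X|^{-(n-2)/2}$ near the origin. Since $g_\infty$ is complete,
\be\label{eq-CGS}
U_\infty\asymp|X|^{-\frac{n-2}2}\qquad\text{for }0<|X|\le3 .
\ee
By elliptic estimates, on each end $g_\infty$ is uniformly equivalent to $g_{cyl}$, with bounded derivatives of all orders. Put $\epsilon_0=\frac18\min(1,p-1)$.

\begin{lemma}\label{lem-V}
There is $\mu_0\in(0,1/8]$ such that the following hold for $0<\mu\le\mu_0$.
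\begin{enumerate}
\item[(a)] Every positive solution of $\Delta V=\mu V$ on $\Omega$ satisfies $|\nabla V|^2\le\epsilon_0V^2$.
\item[(b)] For each $j$ there is a positive solution $V_{j,\mu}$, bounded outside $D_j$, and a smooth function $\Phi_j>0$ on $(0,1]$ such that $V_{j,\mu}\asymp\Phi_j(|X|)$ in $D_j$ and $-r\Phi_j'(r)\asymp\Phi_j(r)$. The constants may depend on $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose not. Then there are $\mu^i\to0$, positive solutions $V^i$ and points $\xi_i$ with $V^i(\xi_i)=1$ and $|\nabla V^i|^2(\xi_i)>\epsilon_0$. If the $\xi_i$ go out an end, we translate along that end. By the Harnack inequality, a subsequence converges to a nonconstant positive harmonic function. It lives either on $(\Omega,g_\infty)$ or on $\R\times S^{n-1}$ with a metric uniformly equivalent to $g_{cyl}$. Both manifolds are complete and have linear volume growth. But a complete manifold of at most quadratic volume growth has no nonconstant positive harmonic function \cite{CY}.

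(b) Remove the $N$ balls $\{|X|\le1/i\}$ and solve $\Delta V=\mu V$ with boundary values a positive constant on the $j$-th sphere and $0$ on the others. Choose the constant so that $V=1$ at a fixed point. By the Harnack inequality a subsequence converges, as $i\to\infty$, to a positive solution $V_{j,\mu}$. The maximum principle bounds it in $D_l$, $l\ne j$, by its maximum on $\partial D_l$.

Let $\Phi_j(r)$ be the flux of $\nabla V_{j,\mu}$ through the sphere $\{|X|=r\}$ around $q_j$, in the direction of $q_j$. The approximating solutions have nonpositive outward derivative on the other boundary spheres. So the divergence theorem gives, in the limit,
\[
\Phi_j(r)\ge\mu\int_{r<|X|<2r}V_{j,\mu}\,dv_{g_\infty}.
\]
Let $M(r)$ be the maximum of $V_{j,\mu}$ on $\{|X|=r\}$. By the Harnack inequality, $V_{j,\mu}\asymp M(r)$ on $\{r\le|X|\le2r\}$. Thus $\Phi_j\ge M/C$, while (a) gives $\Phi_j\le CM$. Finally, the divergence theorem, the coarea formula and \eqref{eq-CGS} give $-r\Phi_j'(r)\asymp\mu M(r)$.
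\end{proof}

Fix the parameters of Theorem \ref{thm-B}, and let $\Phi_j$ correspond to $\mu_j$. There is $\kappa\in(0,1)$ with
\be\label{eq-kappa}
\kappa\le-r\Phi_j'(r)/\Phi_j(r)\le1/\kappa .
\ee
The function $v$ in \eqref{eq-v} tends to infinity at $\Lambda$ and satisfies
\be\label{eq-vprop}
pv_\tau=\Delta v+(p-1)v,\quad 0<v_\tau\le v,\quad\Delta v\le\tfrac18v,\quad|\nabla v|^2\le\epsilon_0v^2 .
\ee
For constants $A\ge1$ and $\alpha>0$ define
\[
\Psi(v)=\begin{cases}1-v+Av^2,&0\le v\le\frac1{2A},\\[2pt]
\big(1-\frac1{4A}\big)(2Av)^{-\alpha},&v\ge\frac1{2A}.\end{cases}
\]

\begin{lemma}\label{lem-Psi}
If $A$ is large and then $\alpha$ is small, $\Psi(v)$ is locally a minimum of smooth supersolutions of $\cQ=0$. Moreover $\Psi$ is nonincreasing, and
\be\label{eq-Psi}
1-v\le\Psi(v)\le1-v+Av^2,\qquad\Psi(v)^p\le\min(1,\,1-pv+Cv^2).
\ee
\end{lemma}

\begin{proof}
On each branch $\Psi'\le0\le\Psi''$ and $\Psi\le1$. So \eqref{eq-vprop} gives
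\begin{align*}
\cQ[\Psi(v)]&=\Psi'\big[(p-1)v-p(1-\Psi^{p-1})v_\tau\big]-\Psi''|\nabla v|^2+\Psi-\Psi^p\\
&\ge(p-1)v\Psi'-\epsilon_0v^2\Psi''+\Psi-\Psi^p .
\end{align*}
On the first branch $\Psi-\Psi^p\ge(p-1)(v-Av^2)-C_pv^2$, with $C_p$ depending only on $p$. Hence
\[
\cQ[\Psi(v)]\ge\big((p-1-2\epsilon_0)A-C_p\big)v^2>0
\]
for large $A$. On the second branch
\[
\cQ[\Psi(v)]\ge\Big(1-\big(1-\tfrac1{4A}\big)^{p-1}-(p-1)\alpha-\epsilon_0\alpha(1+\alpha)\Big)\Psi>0
\]
for small $\alpha$. Both inequalities are strict at $v=\frac1{2A}$, where $\Psi'$ jumps downward. So near such points $\Psi(v)$ is the minimum of two smooth supersolutions. The bounds \eqref{eq-Psi} are elementary; the first uses $\alpha\le\frac1{2A}$.
\end{proof}

We also require $\alpha/\kappa<(n-2)/2$. By \eqref{eq-CGS} and \eqref{eq-kappa}, $\Psi(v)U_\infty\to\infty$ at each $q_j$, locally uniformly in $\tau$. To obtain a metric on $S^n$ we cap each end with a small sphere. For a large constant $\Theta$ and $\tau\ll0$, define the radius $\ell_j(\tau)$ by
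\[
c_j\,e^{\omega_j\tau}\,\Phi_j(\ell_j(\tau))=\Theta .
\]
By \eqref{eq-kappa}, $\ell_j\to0$ as $\tau\to-\infty$, and
\be\label{eq-ell}
0<\ell_j'/\ell_j\le1/\kappa .
\ee
Put
\[
B_j=\epsilon\,\Big(\frac{\ell_j}{\ell_j^2+|X|^2}\Big)^{\frac{n-2}2}.
\]
Then $-\Delta_XB_j=n(n-2)\epsilon^{1-p}B_j^p$, and $-\frac{n-2}{2\kappa}\le\partial_\tau\log B_j\le0$ for $|X|\le\ell_j$. So we can fix $\epsilon>0$, independent of $\Theta$, for which $B_j$ is a supersolution of \eqref{eq-U} on $\{|X|\le\ell_j\}$.

On this ball $v\ge\Theta/C$, and on its boundary $B_j/U_\infty\ge\epsilon/C$, with $C$ independent of $\Theta$. Fix $\Theta$ so large that $v\ge1$ on the ball and $\Psi(v)<B_j/U_\infty$ on its boundary. Define
\[
\vp^+=\begin{cases}\min\big(\Psi(v),\,B_j/U_\infty\big)&\text{on }\{|X|\le\ell_j(\tau)\}\subset D_j,\ 1\le j\le N,\\ \Psi(v)&\text{elsewhere.}\end{cases}
\]
Near $q_j$ we have $\vp^+U_\infty=B_j$. A minimum of supersolutions is a weak supersolution, so we have proved the following.

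\begin{lemma}\label{lem-super}
For $\tau\ll0$, the metric $(\vp^+)^{p-1}g_\infty$ extends to a positive Lipschitz weak supersolution of \eqref{eq-RYF} on $S^n$. It is nonincreasing in $\tau$, and $1-v\le\vp^+\le\Psi(v)$.
\end{lemma}

\section{The existence of a $(2N+1)$-parameter family of ancient solutions}\label{sec-exB}

In $D_j$ we have $v\le C\Theta\,\Phi_j(|X|)/\Phi_j(\ell_j)+Ce^{\sigma_0\tau}$, and outside $\bigcup D_j$ we have $v\le Ce^{\sigma_0\tau}$. By \eqref{eq-kappa} we can fix $R>1$, and then $\tau_0$, such that for $\tau\le\tau_0$ Lemma \ref{lem-super} applies, $R\ell_j<1$, and
\be\label{eq-small}
v\le\frac1{4p}\qquad\text{outside the balls }\{|X|<R\ell_j(\tau)\}.
\ee

For $-i<\tau_0$, let $g_i=\vp_i^{p-1}g_\infty$ be the solution of \eqref{eq-RYF} on $S^n$ with $\vp_i=\vp^+$ at $\tau=-i$. It is smooth for $\tau>-i$ and continues as long as it stays bounded and bounded away from zero relative to the round metric. We estimate $\vp=\vp_i$ for $\tau\le\tau_0$ in its interval of existence. All constants will be independent of $i$.

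By the comparison principle $\vp\le\vp^+$. In particular $\vp(\cdot,\tau)\le\vp(\cdot,-i)$, and comparing $\vp$ with its time translates gives
\be\label{eq-mono}
\vp_\tau\le0 .
\ee
The main point is the lower bound.

\begin{lemma}\label{lem-lower}
We have $\vp\ge1-2pv$. For $\tau\le\tau_0-1$, provided the solution exists up to $\tau+1$, we also have $|1-\vp-v|\le Cv^{3/2}$.
\end{lemma}

\begin{proof}
Write $g_i=\phi^{p-1}g_{S^n}$ and $g_\infty=\phi_\infty^{p-1}g_{S^n}$. Let $L=-\Delta_{S^n}+\frac{n(n-2)}4$, whose inverse preserves positivity. The flow is $(\phi^p)_\tau=\phi^p-L\phi$. Define
\[
H=1-\phi_\infty^{-1}\,L^{-1}(\phi^p)\qquad\text{on }\Omega .
\]
Then $H\le1$, and $H_\tau\ge0$ by \eqref{eq-mono}. The conformal covariance of $L$ and the flow equation give
\be\label{eq-H}
(1-\Delta)H=1-\vp^p,\qquad H-H_\tau=1-\vp .
\ee
Young's inequality says that $1-\vp^p\le p(1-\vp)$. Inserting \eqref{eq-H}, we find that $H$ is a subsolution of the linearized equation:
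\be\label{eq-Hsub}
pH_\tau\le\Delta H+(p-1)H .
\ee

We compare $H$ with
\[
\hat v=p\,k\,e^{\sigma_0\tau}+\sum_{j=1}^N\frac{p\,c_j}{1-\mu_j}\,e^{\omega_j\tau}\,V_{j,\mu_j}.
\]
This function satisfies \eqref{eq-Hsub} with equality, and
\[
(1-\Delta)\hat v=pv,\qquad\hat v-\hat v_\tau=v,\qquad pv\le\hat v\le2pv .
\]
The difference $Z=\hat v-H$ tends to $+\infty$ at $\Lambda$, locally uniformly in $\tau$. At $\tau=-i$, Lemma \ref{lem-super} gives
\[
(1-\Delta)H\le p(1-\vp^+)\le pv=(1-\Delta)\hat v .
\]
So $Z\ge0$ at $\tau=-i$ by the elliptic maximum principle, and $Z\ge0$ afterwards by \eqref{eq-Hsub} and the parabolic one. Hence $1-\vp\le H\le\hat v\le2pv$, which is the first claim.

Since $\vp\le\Psi(v)$, \eqref{eq-Psi} gives
\[
(1-\Delta)Z=pv-(1-\vp^p)\le Cv^2 .
\]
By \eqref{eq-vprop}, $(1-\Delta)v^2\ge v^2/2$. Near $\Lambda$ we have $Z=O(v)=o(v^2)$. The maximum principle therefore yields $0\le Z\le Cv^2$. Now \eqref{eq-H} gives
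\[
1-\vp=v-Z+Z_\tau\le v+Z_\tau .
\]
At a point where $v\le1$, integrate this over $[\tau,\tau+\delta]$ with $\delta=\sqrt v$. Using \eqref{eq-mono} and $v_\tau\le v$, we get
\[
\delta\,(1-\vp)\le\delta e^\delta v+Cv^2,
\]
that is, $1-\vp\le v+Cv^{3/2}$. On the other hand $1-\vp\ge v-Av^2$ by \eqref{eq-Psi}. Where $v\ge1$ the second claim is trivial.
\end{proof}

\begin{prop}\label{prop-exB}
There is a smooth solution $g=\vp^{p-1}g_\infty$ of \eqref{eq-RYF} on $S^n\times(-\infty,\tau_0]$ which satisfies \eqref{eq-asymB} and
\be\label{eq-two}
\tfrac12\le\vp\le1\ \text{ outside }\bigcup_jD_j,\qquad U\asymp\big(\ell_j(\tau)+|X|\big)^{-\frac{n-2}2}\ \text{ for }|X|\le2\text{ near }q_j .
\ee
Different parameters give different solutions.
\end{prop}

\begin{proof}
We first prove \eqref{eq-two} for $g_i$. By \eqref{eq-small} and Lemma \ref{lem-lower}, $\frac12\le\vp\le1$ outside the balls $\{|X|<R\ell_j\}$. With \eqref{eq-CGS} this gives \eqref{eq-two} there.

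Inside such a ball $U$ is superharmonic, by \eqref{eq-U} and \eqref{eq-mono}. It is therefore at least its minimum on the boundary, which is comparable to $\ell_j^{-(n-2)/2}$. The matching upper bound follows from $\vp\le1$ for $|X|\ge\ell_j$, and from $U\le B_j$ for $|X|\le\ell_j$.

Thus $g_i$ exists up to $\tau_0$. By parabolic regularity a subsequence converges, smoothly on compact subsets of $S^n\times(-\infty,\tau_0]$, to a solution that inherits all the estimates above.

Suppose that two sets of parameters, with functions $v$ and $v'$, give the same solution. Consider a sequence of points with $\tau\to-\infty$ and $v\to0$. Then $\vp\to1$, so $v'\to0$ because $\vp\le\Psi(v')$. Hence $v/v'\to1$ by \eqref{eq-asymB}. At a fixed point of $\Omega$ this gives $k=k'$.

Next choose $\xi_i\in D_j$ with $c_je^{-\omega_ji}V_{j,\mu_j}(\xi_i)=1/i$. At $(\xi_i,-i)$ and $(\xi_i,-i-1)$, all terms of $v$ and $v'$ other than the $j$-th are exponentially small in $i$. Comparing the two times gives $\mu_j=\mu_j'$, and then $c_j=c_j'$.
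\end{proof}

\section{Geometric properties of solutions}\label{sec-geom}

We extend each solution forward to its maximal time of existence. It remains to bound the curvature as $\tau\to-\infty$ and to examine the symmetries.

\begin{proof}[Proof of Theorem \ref{thm-A}, part (i)]
The metric is $e^{(p-1)f_\nu}\bar g$, where $f_\nu\in\cO(m)$ and $m>0$. The curvature of $\bar g$ is uniformly bounded, and $f_\nu$ tends to $0$ together with its $\bar g$-derivatives. So the metric is smooth on $S^n$, and its curvature is bounded for $\tau\le\tau_0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-B}]
Outside $\bigcup D_j$, the curvature bound and the smooth convergence to $g_\infty$ follow from \eqref{eq-two}, \eqref{eq-asymB} and parabolic regularity. The convergence on other compact subsets of $\Omega$ follows in the same way.

Let $X_1\in D_j$ and $\tau_1\le\tau_0$, and put $\rho=\ell_j(\tau_1)+|X_1|$. The function
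\[
\tilde U(Y,\tau)=\rho^{\frac{n-2}2}\,U(X_1+\rho Y,\tau)
\]
solves \eqref{eq-U} and represents the same metric. By \eqref{eq-two} and \eqref{eq-ell}, it lies between two fixed positive constants for $|Y|\le1/2$ and $\tau_1-1\le\tau\le\tau_1$. Parabolic regularity bounds its derivatives at $(0,\tau_1)$, and hence the curvature at $(X_1,\tau_1)$, uniformly. So the solution is of type I.

A diffeomorphism preserving every $g(\tau)$ is conformal, hence a M\"obius transformation. By \eqref{eq-two}, $\Lambda$ is exactly the set of points at which $g(\tau)/g_{S^n}$ is unbounded as $\tau\to-\infty$. So $\Lambda$ is preserved. Finally, a rotation group conjugate to $SO(n)$ has just two finite orbits on $S^n$, its two fixed points. It cannot preserve $\Lambda$ if $N\ge3$.
\end{proof}

We finish by showing that the measure in Theorem \ref{thm-A} is a geometric invariant, up to its atom at the origin and a possible exchange of the two tips. Let $g_\nu=\vp_\nu^{p-1}g_{cyl}$, and let $\tilde g_\nu$ be the corresponding solution of \eqref{eq-YF}.

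\begin{prop}\label{prop-moduli}
Suppose that $\tilde g_{\nu'}(t)=\varrho\,\Gamma^*\tilde g_\nu((t-t_0)/\varrho)$ for $t\ll0$, where $\varrho>0$, $t_0\in\R$, and $\Gamma$ is a diffeomorphism that does not exchange the poles. Then $\nu'-\nu$ is a multiple of $\delta_0$.
\end{prop}

\begin{proof}
In the rescaled variables the hypothesis reads
\[
g_{\nu'}(\tau)=(1+t_0e^{\sigma_0\tau})\,\Gamma^*g_\nu\big(\tau+\tau_1+O(e^{\sigma_0\tau})\big),\qquad\tau_1=\sigma_0^{-1}\log\varrho .
\]
As in the previous proof, $\Gamma$ is a M\"obius transformation preserving the pair of poles. It therefore acts on $x$ as a translation by some $x_1$. Comparing the positions of the two waves in (ii) gives $x_1-\la\tau_1=0$ and $x_1+\la'\tau_1=0$. Hence $x_1=\tau_1=0$.

For fixed $x$ we have $\partial_\tau\log u_\nu=O(e^{m\tau})$, and so
\[
\log(u_{\nu'}/u_\nu)=-t_0e^{\sigma_0\tau}+O(e^{(\sigma_0+m)\tau}).
\]
By (iii), \eqref{eq-sigma1} and \eqref{eq-inj}, we conclude that $\nu'-\nu+t_0\delta_0=0$.
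\end{proof}

\end{document}
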